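\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Exact tests for rate functions]{Exact integral tests for rate functions of Markov processes via heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

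\begin{abstract}
We prove necessary and sufficient tests for the upper and lower rate functions of Markov processes whose heat kernels satisfy a Harnack inequality. On a geodesic space, a function $\varphi$ of the kind considered in Kolmogorov's test is an upper rate function if and only if $\int p(\varphi^{-1}(d(x,y)),x,y)\,\mu(\dd y)$ is finite. A test in terms of the killed heat kernel holds on every metric space. Diffusions and jump processes are treated together, and symmetry is not needed. For lower rate functions, one integral covers the transient, critical and recurrent cases.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how far from its starting point a Markov process can be at all large times, and how close to it. Our aim is to answer both questions by tests that involve only the heat kernel and lose no constants.

\medskip

For the Brownian motion $B$ on $\R^d$ the answers are classical. Let $g(t)\nearrow\infty$. By \emph{Kolmogorov's test} (\cite[4.12]{IM}), the event that $|B_t|\le\sqrt t\,g(t)$ for all large $t$ has probability one when
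\begin{equation}\label{kolm}
\int^\infty g(t)^de^{-g(t)^2/2}\,\frac{\dd t}{t}<\infty,
\end{equation}
and probability zero otherwise. In the first case $\sqrt t\,g(t)$ is called an \emph{upper rate function}. \emph{Lower rate functions} bound $|B_t|$ from below. They were determined by Dvoretzky and Erd\H os \cite{DE} for $d\ge3$ and by Spitzer \cite{Sp} for $d=2$.

Shiozawa and Wang \cite{SW} studied these questions for symmetric Markov processes on a metric measure space $(M,d,\mu)$. Suppose that, away from the diagonal, the heat kernel $p(t,x,y)$ is bounded above or below by a multiple of $h(d(x,y)/\rho(t))/V(d(x,y))$, where $V$ is the volume function and $h$ is decreasing. Their Theorem 3.1 shows that $\varphi$ is an upper rate function in the first of the cases
\begin{equation}\label{gap}
\int^\infty h\Big(\frac{\varphi(t)}{2\rho(2(1+\varepsilon)t)}\Big)\frac{\dd t}{t}<\infty,
\qquad
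\int^\infty h\Big(\frac{2\varphi(4t)}{\rho(t)}\Big)\frac{\dd t}{t}=\infty,
\end{equation}
and that it is not one in the second case, provided that $h$ decays at most polynomially. The two conditions match for stable-like processes. For diffusions, bounds of this kind leave even the constant in the law of the iterated logarithm open.

Laws of the iterated logarithm are known for diffusions on manifolds and fractals \cite{BP,BK,BS,GK} and for jump processes \cite{KKW,SW2}. The most general results that we know are those of Cho, Kim and Lee \cite{CKL}. They obtain an integral test when the jumps have stable-like tails. Otherwise they show that $\limsup_{t\to\infty} d(X_t,x)/\Psi(t)$ is a positive finite constant for a suitable $\Psi$. Such a statement does not separate functions that are asymptotically equivalent, whereas \eqref{kolm} does. On the analytic side, related problems for parabolic equations on $\R^d$ have Wiener-type criteria; see \cite{Ab,AT}. We know of no analogue of \eqref{kolm} for the whole class of diffusions with Gaussian or sub-Gaussian heat kernel bounds.

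\medskip

We prove such a test under a Harnack inequality for the heat kernel (Assumption \ref{A}). Let $\rho(t)$ be the typical displacement at time $t$, and let $\varphi$ be nondecreasing with $\varphi/\rho\to\infty$. If $M$ is geodesic and $\varphi(t)/t^a$ is nondecreasing for some $a>0$, then Theorem \ref{main} says that
\begin{equation}\label{intro}
\varphi\text{ is an upper rate function}\iff
\int_M p\big(\varphi^{-1}(d(x,y)),x,y\big)\,\mu(\dd y)<\infty .
\end{equation}
This applies to manifolds of nonnegative Ricci curvature, uniformly elliptic operators in divergence form with measurable coefficients, Carnot groups, Sierpi\'nski gaskets and carpets, and jump processes that satisfy a parabolic Harnack inequality. On $\R^d$ it holds without the condition on $\varphi(t)/t^a$. In particular, both integrals in \eqref{gap} can be replaced by $\int^\infty h(\varphi(t)/\rho(t))\,\dd t/t$, and $h$ may decay arbitrarily fast (Corollary \ref{explicit}). The price is the Harnack inequality, which \cite[Theorem 3.1]{SW} does not assume.

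On a general metric space \eqref{intro} is false (Example \ref{counter}). Theorem \ref{main} also gives a test in terms of the killed heat kernel, which needs neither a geometric condition nor further regularity of $\varphi$.

For lower rate functions, transient diffusions were studied in \cite{G,BS}. Shiozawa and Wang \cite[Section 4]{SW} gave two tests for stable-like processes, one in the subcritical case and one in the critical case; see also \cite{S}. Theorem \ref{lower} replaces them by a single test, with no relation imposed between the volume growth and the time scale.

The proofs rest on two new facts. The first is that the process mixes exponentially fast in $L^2$ on the logarithmic time scale (Theorem \ref{mix}). For sums of independent identically distributed variables this follows from \cite{DKS}. The second is that the expected time which the running maximum spends ahead of an increasing boundary is at most a constant times its expected greatest lead (Proposition \ref{key}). Borrowed ideas are credited where they are used.

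\medskip

Section \ref{s2} states the assumptions and proves a zero-one law. Section \ref{s3} treats upper rate functions, and Section \ref{s4} lower rate functions.

\section{Analytic and Probabilistic Preliminaries}\label{s2}

\subsection{Analytic assumptions}
Let $(M,d)$ be a locally compact separable metric space, and let $\mu$ be a Radon measure on $M$ with full support. Let $X=(\{X_t\}_{t\ge0},\{\Pp^y\}_{y\in M})$ be a conservative Hunt process on $M$, with filtration $\{\F_t\}$ and transition function $P_t(y,\dd z)=p(t,y,z)\,\mu(\dd z)$. The heat kernel $p$ is finite and jointly measurable, and it need not be symmetric. The following assumption is in force throughout the paper.

\begin{assumption}\label{A}\textbf{(Harnack inequality and tightness)} \it
There are constants $C_0,L\ge2$ and a nondecreasing function $\rho:[1,\infty)\to(0,\infty)$ with $\rho(2t)\le L\rho(t)$ and $\rho(Lt)\ge2\rho(t)$ such that the following hold.
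\begin{itemize}
\item[(H1)] $p(t,y,z)\le C_0\,p(s,y,z)$ for all $y,z\in M$ and $1\le t\le s\le2t$.
\item[(H2)] $p(t,y,z)\le C_0\,p(2t,y',z)$ for all $t\ge1$ and $y,y',z\in M$ with $d(y,y')\le\rho(t)$.
\item[(H3)] $\displaystyle\lim_{b\to\infty}\ \sup_{y\in M,\,t\ge1}\Pp^y\Big(\sup_{s\le t}d(X_s,y)>b\rho(t)\Big)=0$.
\end{itemize}
\end{assumption}

\begin{remark}\label{phi}
Suppose that $\mu$ is doubling and reverse doubling, and that $X$ is symmetric and satisfies the parabolic Harnack inequality with a scale function $\Phi$. We refer to \cite{BGK} for diffusions, \cite{CKW1} for pure jump processes and \cite{CKW2} for diffusions with jumps. Then Assumption \ref{A} holds with $\rho=\varepsilon\Phi^{-1}$ for a small $\varepsilon>0$. Indeed, (H1) and (H2) follow by applying that inequality a bounded number of times to the caloric function $p(\cdot,\cdot,z)$. The heat kernel upper bounds in these papers give (H3), by the exit time argument in the proof of \cite[Theorem 3.1]{SW}.
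\end{remark}

We record three immediate consequences. With $\kappa=\log_2C_0$, iteration of (H1) gives
\begin{equation}\label{iter}
p(t,y,z)\le C_0(s/t)^\kappa p(s,y,z),\qquad 1\le t\le s.
\end{equation}
By (H3), for each $\delta>0$ there is $b=b(\delta)\ge2$ such that
\begin{equation}\label{tight}
\Pp^y\Big(\sup_{s\le t}d(X_s,y)>\delta\rho(bt)\Big)\le\frac14,\qquad y\in M,\ t\ge1.
\end{equation}
Let $\overline B(y,r)=\{z: d(y,z)\le r\}$. Comparing $P_{2t}(w,\cdot)$ with $P_{t/b}(y,\cdot)$ by (H2) and \eqref{iter}, we find $c_\delta\in(0,1)$ such that
\begin{equation}\label{step}
P_{2t}\big(w,\overline B(y,\delta\rho(t))\big)\ge c_\delta\qquad\text{if } t\ge b(\delta)\text{ and }d(w,y)\le\rho(t).
\end{equation}

\smallskip
\noindent\textbf{Notation.} We fix $x\in M$ and write $\Pp=\Pp^x$ and $\Ee=\Ee^x$. Whatever the starting point, we set
$$D_t=d(X_t,x),\qquad D_t^*=\sup_{s\le t}D_s.$$
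The relation $f\lesssim g$ means that $f\le Cg$ for a constant $C$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. A \emph{dyadic} number is one of $1,2,4,\dots$. All $\sigma$-fields are completed.

\subsection{Mixing and a zero-one law}

\begin{theorem}\label{mix}
There are $C,\gamma>0$ such that, under $\Pp$,
$$|\Cov(\xi,\eta)|\le C(s/t)^\gamma\|\xi\|_2\|\eta\|_2$$
whenever $1\le s\le t$, $\xi\in L^2(\F_s)$ and $\eta\in L^2(\sigma(X_u:u\ge t))$.
\end{theorem}

\begin{proof}
By the Markov property and iteration, it suffices to find $\Lambda>1$ and $\theta<1$ such that, for $t\ge1$, $T=\Lambda t$ and bounded $f$,
\begin{equation}\label{gapineq}
\Var\big(P_{T-t}f(X_t)\big)\le\theta\Var\big(f(X_T)\big).
\end{equation}
Let $b=b(1/2)$, and let $m$ be an integer to be chosen. Put
$$s_i=(4b)^it,\qquad T=8bs_{m+1},\qquad r=\rho(T/8),\qquad \nu_y=P_{T/8}(y,\cdot).$$
By (H2) and (H1), with $c_1=C_0^{-3}$,
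\begin{equation}\label{minor}
P_s(y',\cdot)\ge c_1\nu_y\qquad\text{if }d(y,y')\le r\text{ and }T/4\le s\le T.
\end{equation}
Let $O=\{y: d(x,y)>r\}$ and $\nu=\int_O\nu_y\,P_t(x,\dd y)$. We first show that, for large $m$,
\begin{equation}\label{delay}
\nu\le\tfrac14P_T(x,\cdot).
\end{equation}
The reason is that an early passage to $O$ can be repeated at any of the times $s_1,\dots,s_m$.

For $1\le i\le m$, let $e_i=(2b+1)s_i\le s_{i+1}$ and $E_i=\{D^*_{s_i}\le\rho(bs_i)/2\}$. Then $\Pp(E_i)\ge3/4$ by \eqref{tight}. Since $\rho(bs_i)\le r$, the events $E_i\cap\{D_{e_i}>r/2\}$ are disjoint. On $E_i$, (H2) gives
$$P_{2bs_i}(X_{s_i},\cdot)\ge C_0^{-1}P_{bs_i}(x,\cdot)\ge C_0^{-1}\int_OP_t(x,\dd y)\,P_{bs_i-t}(y,\cdot).$$
For $y\in O$, the ball $\overline B(y,r/2)$ lies outside $\overline B(x,r/2)$. It has $P_{bs_i-t}(y,\cdot)$-measure at least $3/4$ by \eqref{tight}, and each of its points $y'$ satisfies $P_{T-e_i}(y',\cdot)\ge c_1\nu_y$ by \eqref{minor}. Hence
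$$\Pp\big(E_i,\ D_{e_i}>r/2,\ X_T\in\cdot\,\big)\ge\tfrac9{16}C_0^{-1}c_1\,\nu.$$
Summing over $i$ proves \eqref{delay} once $m\ge8C_0/c_1$.

Now put $\bar f=P_{T-t}f$, $\alpha=\int f\,\dd\nu_x$ and $v(y)=\int(f-\bar f(y))^2\,\dd P_{T-t}(y,\cdot)$. By \eqref{minor} and Jensen's inequality,
$$(\bar f(y)-\alpha)^2\le\begin{cases}v(y)/c_1,&y\notin O,\\[2pt] 2v(y)/c_1+2\int(f-\alpha)^2\,\dd\nu_y,&y\in O.\end{cases}$$
Let $W=\Ee\,v(X_t)=\Var f(X_T)-\Var\bar f(X_t)$ and $Z=\Ee(\bar f(X_t)-\alpha)^2$, so that $\Ee(f(X_T)-\alpha)^2=W+Z$. Integrating the last display and using \eqref{delay}, we get $Z\le2W/c_1+(W+Z)/2$. Thus $\Var\bar f(X_t)\le Z\le(1+4/c_1)W$, and \eqref{gapineq} follows.
\end{proof}

\begin{corollary}\label{BC}
Let $A_k\in\sigma(X_s:2^k\le s\le2^{k+1})$ for $k\ge0$. Then $\Pp(\limsup A_k)$ is $0$ if $\sum_k\Pp(A_k)<\infty$, and is $1$ otherwise.
\end{corollary}

\begin{proof}
The first assertion is the Borel--Cantelli lemma. By Theorem \ref{mix},
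$$|\Cov(\mathbf 1_{A_j},\mathbf 1_{A_k})|\lesssim2^{-\gamma|k-j|}\big(\Pp(A_j)+\Pp(A_k)\big).$$
So the variance of $\sum_{k\le n}\mathbf 1_{A_k}$ is at most a constant times its mean. Chebyshev's inequality gives the second assertion.
\end{proof}

\section{Upper Rate Functions}\label{s3}

For a nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$ that tends to infinity, let $\varphi^{-1}(r)=\inf\{t\ge1:\varphi(t)\ge r\}$ and
\begin{align*}
U(\varphi)&=\Pp\big(d(X_t,x)\le\varphi(t)\text{ for all sufficiently large }t\big),\\
I(\varphi)&=\sum_{n=1}^\infty\Pp\big(D_n^*\le\varphi(n)<D_{n+1}^*\big),\\
J(\varphi)&=\int_{\{d(x,y)>\varphi(1)\}}p\big(\varphi^{-1}(d(x,y)),x,y\big)\,\mu(\dd y).
\end{align*}
The $n$th term of $I(\varphi)$ is the mass lost between the times $n$ and $n+1$ by the heat kernel killed outside $\overline B(x,\varphi(n))$. We use two geometric conditions.
\begin{itemize}
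\item[(G1)] There is $C_1\ge1$ such that, for all $R\ge r\ge1$, there are points $x=y_0,y_1,\dots,y_n$ with $n\le C_1R/r$, $d(y_{i-1},y_i)\le C_1r$ and $d(x,y_n)\ge R$.
\item[(G2)] There is $\delta>0$ such that, for all $y\in M$ and $r\ge1$, some $y'\in\overline B(y,r)$ satisfies $d(x,y')\ge d(x,y)+\delta r$.
\end{itemize}
Every unbounded geodesic space and every infinite connected locally finite graph satisfies (G1). Condition (G2) says that there are no dead ends; it holds on $\R^d$, for instance.

\begin{theorem}\label{main}
Let $\varphi$ be nondecreasing, with $\varphi(t)/\rho(t)\to\infty$ as $t\to\infty$.
\begin{itemize}
\item[(1)] $U(\varphi)=1$ if $I(\varphi)<\infty$, and $U(\varphi)=0$ if $I(\varphi)=\infty$.
\item[(2)] $U(\varphi)=0$ if $J(\varphi)=\infty$. Conversely, $U(\varphi)=1$ if $J(\varphi)<\infty$ and one of the following holds:
\begin{itemize}
\item[(a)] {\rm(G1)} is satisfied, and $\varphi(t)/t^a$ is nondecreasing for some $a\in(0,1]$;
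\item[(b)] {\rm(G2)} is satisfied.
\end{itemize}
\end{itemize}
\end{theorem}

The proof of (1) uses $\varphi/\rho\to\infty$ only to ensure that $\Pp(D_n^*>\varphi(n))\to0$, and this is clearly necessary for $U(\varphi)=1$. So the upper rate functions among \emph{all} nondecreasing $\varphi\to\infty$ are characterized by this condition together with $I(\varphi)<\infty$.

Throughout the section we put
\begin{align*}
A_k&=\{D_s>\varphi(s)\text{ for some }s\in[2^k,2^{k+1}]\},\\
J_n&=\Pp\big(\varphi(n)<D_n\le\varphi(n+1)\big),\qquad
J_n'=\Pp\big(\varphi(n)<D_{n+1}\le\varphi(n+1)\big).
\end{align*}
By Corollary \ref{BC},
\begin{equation}\label{zo}
U(\varphi)=1\ \text{ if }\ \sum_k\Pp(A_k)<\infty,\qquad U(\varphi)=0\ \text{ otherwise}.
\end{equation}
If $\varphi(n)<r\le\varphi(n+1)$, then $n\le\varphi^{-1}(r)\le n+1$. Hence (H1) gives
\begin{equation}\label{JJ}
C_0^{-1}\sum_{n\ge1}J_n\le J(\varphi)\le C_0\sum_{n\ge1}J_n'.
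\end{equation}

\subsection{Three consequences of (H1)}
The first lemma is a form of Hardy's lemma on monotone weights.

\begin{lemma}\label{hardy}
Let $F,G:\N\times M\to[0,\infty]$ be measurable, and suppose that $\sum_{u\ge v}F(u,z)\le\sum_{u\ge v}G(u,z)$ for all $v\in\N$ and $z\in M$. Then
$$\sum_{u\ge1}u^\kappa\,\Ee F(u,X_u)\le C_0\sum_{u\ge1}u^\kappa\,\Ee G(u,X_u).$$
\end{lemma}

\begin{proof}
Let $w(0,z)=0$ and $w(u,z)=\max_{1\le j\le u}j^\kappa p(j,x,z)$. By \eqref{iter}, $w(u,z)$ lies between $u^\kappa p(u,x,z)$ and $C_0u^\kappa p(u,x,z)$. Multiply the hypothesis by $w(v,z)-w(v-1,z)\ge0$, sum over $v$ and integrate over $z$.
\end{proof}

The next lemma says that killed transition operators are Ritt operators, uniformly in the killing. The proof follows Kato's criterion for analyticity \cite{Ka}, Gl\"uck's observation that this criterion passes to dominated semigroups \cite{Gl}, and the resolvent characterization of Ritt operators \cite{NZ}. See \cite{BGT} for the general discrete theory. We write $\|\cdot\|$ for the operator norm on bounded functions.

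\begin{lemma}\label{ritt}
Let $Q$ be a kernel with $0\le Q\le P_1$. Then $\|Q^n(I-Q)^j\|\le Cn^{-j}$ for $n\ge1$ and $j=1,2$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and $w\in\mathbb C$ with $|w|\le1$ and $\operatorname{Re}w\le0$. Let $q_n\le p_n$ be the densities of $Q^n(y,\cdot)$ and $P_n(y,\cdot)$. Then
$$|wq_n+w^2q_{2n}|\le(p_n^2+p_{2n}^2)^{1/2}\le p_n+p_{2n}-\tfrac12(p_n\wedge p_{2n}),$$
and $p_n\wedge p_{2n}\ge p_n/C_0$. So $W=wQ^n$ satisfies $\|W+W^2\|\le2-1/(2C_0)$. Since $(I-W)(2I+W)=2I-W-W^2$, we get $\|(I-W)^{-1}\|\le6C_0$.

For $|\zeta|<1$, let $R(\zeta)=(I-\zeta Q)^{-1}$. If $\zeta$ has argument $\alpha\in[-\pi,\pi]\setminus\{0\}$, take $n=\lceil\pi/(2|\alpha|)\rceil$. Then $\operatorname{Re}\zeta^n\le0$, and $R(\zeta)=(I-\zeta^nQ^n)^{-1}\sum_{i<n}\zeta^iQ^i$ has norm $\lesssim1/|\alpha|$. Together with $\|R(\zeta)\|\le1/(1-|\zeta|)$, this gives $\|R(\zeta)\|\lesssim1/|1-\zeta|$. The identity $\zeta(I-Q)R(\zeta)=I-(1-\zeta)R(\zeta)$ then shows that $\|(I-Q)R(\zeta)\|\lesssim1$ for $|\zeta|\ge1/2$. Finally, for every $n\ge1$,
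$$\binom{n+j+1}{j+1}Q^n(I-Q)^j=\frac1{2\pi i}\oint_{|\zeta|=n/(n+1)}\zeta^{-n-1}(I-Q)^jR(\zeta)^{j+2}\,\dd\zeta,$$
and the right side has norm $\lesssim\oint|1-\zeta|^{-2}\,|\dd\zeta|\lesssim n$.
\end{proof}

The third lemma reverses the direction of time in (H1), up to a small error. Its counting argument is in the spirit of Kesten's ratio limit theorem for self-avoiding walks \cite{Ke}.

\begin{lemma}\label{back}
There is $c>0$ with the following property. For each $m\in\N$ there is $C(m)$ such that, for $\tau\ge m$, $u\ge2\tau$ and measurable $0\le f\le1$,
$$P_{u+\tau}f(x)\le C(m)\big(P_uf(x)+e^{-cmu/\tau}\big).$$
\end{lemma}

\begin{proof}
It is enough to treat $m=1$, since the general case follows by $m$ steps of length $\tau/m$. Call a pair $(y,z)$ good if $p(2\tau,y,z)\le2p(\tau,y,z)$. For each $y$, the set of $z$ with $(y,z)$ good has $P_\tau(y,\cdot)$-measure at least $1/2$. By (H1), its $P_{2\tau}(y,\cdot)$-measure is at least $q=1/(2C_0)$.

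Let $n=\lfloor u/(2\tau)\rfloor$, and let $G$ be the number of $i\le n$ for which $(X_{2(i-1)\tau},X_{2i\tau})$ is good. Then $G$ stochastically dominates a binomial variable with parameters $n$ and $q$, so $\Pp(G<qn/2)\le e^{-qn/8}$. On a good step, $p(2\tau,\cdot,\cdot)$ is bounded by $2p(\tau,\cdot,\cdot)$. The Chapman--Kolmogorov equation therefore gives $\Ee[Gf(X_{u+\tau})]\le2nP_uf(x)$. Hence $P_{u+\tau}f(x)\le(4/q)P_uf(x)+e^{-qn/8}$.
\end{proof}

\subsection{The zero-probability statements}
Let $N(r)=\min\{m\in\{0,1,2,\dots\}:D_m^*>r\}$, with $\min\emptyset=\infty$. Fix $K\in\N$ and put
$$Y_n=n-N(\varphi(n))\quad(1\le n\le K),\qquad S=\max_{n\le K}Y_n.$$
Thus $Y_n$ measures how far ahead of time $n$ the process crosses the level $\varphi(n)$.

\begin{proposition}\label{key}
There is $C$, depending only on $C_0$, such that for all $z\in M$ and $v\in\N$,
$$\Ee^z\,\#\{n\le K:Y_n\ge v\}\le C\,\Ee^z(S-v+1)_+=C\sum_{u\ge v}\Pp^z(S\ge u).$$
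\end{proposition}

\begin{proof}
For $r>0$, let $Qf(y)=\Ee^y[f(X_1);D_1^*\le r]$. Then $\pi(m):=\Pp^y(N(r)=m)$ equals $Q^{m-1}(I-Q)1(y)$ for $m\ge2$. By Lemma \ref{ritt}, uniformly in $y$ and $r$,
\begin{equation}\label{smooth}
|\pi(m+1)-\pi(m)|\lesssim m^{-2},\qquad m\ge2.
\end{equation}

Write $Y_n'=Y_n-v+1$ and $S'=S-v+1$. For dyadic $\ell$, let $Z_\ell=\#\{n:\ell\le Y_n'<2\ell\}$. On $\{S'\ge\ell\}$, let $n_0$ be the first index with $Y'_{n_0}\ge\ell$, and let $\sigma=N(\varphi(n_0))$. Elsewhere let $\sigma=\infty$. Because $N(\varphi(n))$ is nondecreasing in $n$, $\sigma$ is a stopping time and $n_0$ is $\F_\sigma$-measurable.

We condition on $\F_\sigma$, on the event $\{S'\ge\ell\}$. Label each $n\ge n_0$ by $s=n-v+1-\sigma\ge\ell$, so that
$$Y_n'=s-\big(N(\varphi(n))-\sigma\big).$$
The indices with $s<64\ell$ contribute at most $64\ell$ to $Z_\ell$. Next suppose that $8^i\ell\le s<8^{i+1}\ell$ with $i\ge2$, and put $w=4^i\ell\le s/4$. If $D_\sigma^*>\varphi(n)$, then $Y_n'=s$ and $n$ is not counted in $Z_\ell$. Otherwise $N(\varphi(n))-\sigma$ has the law $\pi$ above, with $y=X_\sigma$ and $r=\varphi(n)$. In this case $n$ is counted when $N(\varphi(n))-\sigma$ takes one of the $\ell$ values $m\in(s-2\ell,s-\ell]$. For each of them, \eqref{smooth} gives
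$$\pi(m)\le\frac1w\sum_{s-2w<m'\le s-w}\pi(m')+\frac{Cw}{s^2}\le\frac1w\Pp^z(S'\ge w\mid\F_\sigma)+\frac{Cw}{s^2}.$$
Summing over $m$ and $s$, we obtain
$$\Ee^z[Z_\ell\mid\F_\sigma]\le64\ell+8\ell\sum_{i\ge2}\Big(2^i\,\Pp^z(S'\ge4^i\ell\mid\F_\sigma)+C2^{-i}\Big).$$
With $\beta_\ell=\ell\,\Pp^z(S'\ge\ell)$, this yields
$$\Ee^zZ_\ell\lesssim\beta_\ell+\sum_{i\ge2}2^{-i}\beta_{4^i\ell}.$$
Now sum over dyadic $\ell$ and use $\sum_\ell\beta_\ell\le2\,\Ee^z(S')_+$.
\end{proof}

\begin{proposition}\label{nec}
Let $a_n=\Pp(D^*_{n-1}\le\varphi(n)<D_n^*)$. Then
$$\sum_{n\ge2}(a_n+J_n)\lesssim\sum_{k\ge0}\Pp(A_k).$$
\end{proposition}

\begin{proof}
Take $K=2^k$ with $k\ge1$, and set
$$F_1(u,z)=\sum_{n\le K}\Pp^z(Y_n=u),\qquad F_2(u,z)=\sum_{u\le n\le K}\Pp^z\big(\varphi(n)<D_{n-u}\le\varphi(n+1)\big).$$
Clearly $\sum_{u\ge v}F_1(u,z)=\Ee^z\#\{n:Y_n\ge v\}$. Grouping the terms of $F_2$ by $m=n-u$ gives
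$$\sum_{u\ge v}F_2(u,z)\le\sum_{m=0}^{K-v}\Pp^z\big(D_m>\varphi(m+v)\big)\le\sum_{m=0}^{K-v}\Pp^z(Y_{m+v}\ge v).$$
By Proposition \ref{key}, Lemma \ref{hardy} applies to $F=F_1+F_2$ and a constant multiple of $G(u,z)=\Pp^z(S\ge u)$.

By the Markov property at time $u$,
$$\Ee F(u,X_u)\ge\sum_{u<n\le K}(a_n+J_n).$$
Suppose that $S\ge u$ for the path restarted at time $u$. Then there are $n\le K$ and $s\in[u,n]$ with $D_s>\varphi(n)\ge\varphi(s)$. So $\Ee G(u,X_u)$ is at most the sum of $\Pp(A_j)$ over those $j<k$ with $2^{j+1}\ge u$. Lemma \ref{hardy} now gives
$$2^{k(\kappa+1)}\sum_{2^{k-1}<n\le2^k}(a_n+J_n)\lesssim\sum_{j<k}2^{j(\kappa+1)}\Pp(A_j).$$
Divide by $2^{k(\kappa+1)}$ and sum over $k$.
\end{proof}

\begin{proof}[\bf Proof of the zero-probability statements in Theorem \ref{main}]
Suppose that $U(\varphi)>0$, and let $\tilde\varphi(t)=\varphi((t-1)\vee1)$. Put $f_n(z)=\Pp^z(D_s\le\varphi(n+s)\text{ for all large }s)$. Then $U(\varphi)=P_nf_n(x)$ and $U(\tilde\varphi)=P_{n+1}f_n(x)$ for every $n$. By Lemma \ref{ritt} with $Q=P_1$, these two numbers differ by $O(1/n)$, so they are equal.

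By \eqref{zo}, the right side in Proposition \ref{nec} is therefore finite for $\tilde\varphi$. The conclusion of that proposition for $\tilde\varphi$ reads
\begin{equation}\label{concl}
I(\varphi)+\sum_{n\ge1}J_n'<\infty.
\end{equation}
By \eqref{JJ}, $J(\varphi)$ is finite as well.
\end{proof}

\subsection{The one-probability statements}

\begin{proof}[\bf Proof of the one-probability statement in Theorem \ref{main}(1)]
Let $I(\varphi)<\infty$. By the Borel--Cantelli lemma, almost surely and for all large $n$, the inequality $D_n^*\le\varphi(n)$ implies $D_{n+1}^*\le\varphi(n)\le\varphi(n+1)$. By (H3), $\Pp(D_n^*\le\varphi(n))\to1$, so almost surely $D_n^*\le\varphi(n)$ for infinitely many $n$. By induction, $D_{n+1}^*\le\varphi(n)$ for all large $n$. Hence $U(\varphi)=1$.
\end{proof}

\begin{proof}[\bf Proof of the one-probability statement in Theorem \ref{main}(2)]
Let $J(\varphi)<\infty$, so that $\sum_nJ_n<\infty$ by \eqref{JJ}. We show that $\sum_k\Pp(A_k)<\infty$. In case (b), we apply \eqref{step} to the ball around the point $y'$ that (G2) provides for $r=\rho(s/2)$. This gives $c,s_0>0$ with
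\begin{equation}\label{thick}
\Pp^y\big(D_s\ge d(x,y)\big)\ge c,\qquad y\in M,\ s\ge s_0.
\end{equation}

\emph{Step 1. The numbers $q_k=\Pp(D_{2^k}>\varphi(2^k))$ are summable.}
They tend to zero by (H3). For $i\in\N$, let $B_k=\{D_{2^k}>\varphi(2^{k+2i})\}$. By \eqref{iter},
$$q_k\le\Pp(B_k)+C(i)\sum_{2^k\le n<2^{k+2i}}J_n.$$
Given $B_k$, the event $\{D_{2^{k+i}}>\varphi(2^{k+i})\}$ has probability at least some $c>0$, independent of $i$, when $i$ and $k$ are large. In case (b) this is \eqref{thick}. In case (a) it follows from $\varphi(2^{k+2i})\ge2\varphi(2^{k+i})$ and (H3). Theorem \ref{mix} gives
$$c\,\Pp(B_k)\le\Pp(B_k)\,q_{k+i}+C2^{-\gamma i}\big(\Pp(B_k)\,q_{k+i}\big)^{1/2}.$$
So we can fix $i$ such that $\Pp(B_k)\le q_{k+i}/2$ for all large $k$. Summing the bound for $q_k$ shows that the partial sums of $\sum_kq_k$ are bounded.

\smallskip
\emph{Step 2. Choice of a time scale.}
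From now on $k$ is large, $T=2^k$ and $R=\varphi(T)$. Let $\lambda_0$ be a large dyadic constant. In case (b), put $\lambda=\lambda_0$. In case (a), let $\lambda$ be the least dyadic number $\ge\lambda_0$ such that
\begin{equation}\label{good}
\rho(\ell)\le8C_1^2\,\ell R/T\qquad\text{for all dyadic }\ell\in[\lambda,2T].
\end{equation}
Since $R/\rho(T)\to\infty$, we have $\lambda/T\to0$ as $k\to\infty$. We claim that
\begin{equation}\label{chain}
\Pp(A_k)\ge c_{1/2}^{\,T/\lambda}\qquad\text{if }\lambda>\lambda_0,
\end{equation}
where $c_{1/2}$ is the constant in \eqref{step}.

Indeed, in this case the inequality in \eqref{good} fails at $t=\lambda/2$. Apply (G1) with $r=\rho(t)/(2C_1)$ and with $2R$ in place of $R$. We get a chain from $x$ to a point at distance at least $2R$. Its steps have length at most $\rho(t)/2$, and their number is at most $4C_1^2R/\rho(t)<T/\lambda$. By repeating the last point, we may assume that there are exactly $T/\lambda$ steps. By \eqref{step}, with probability at least $c_{1/2}^{T/\lambda}$ we have $X_{i\lambda}\in\overline B(y_i,\rho(t)/2)$ for every $i\le T/\lambda$. On this event $D_T>R$, which proves \eqref{chain}.

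\smallskip
\emph{Step 3. A lead of at least $\lambda$ produces occupation time.}
Let $\psi(y)$ be the largest $n\in\{1,\dots,2T\}$ with $\varphi(n)<d(x,y)$, and let $\psi(y)=0$ if there is none. Put
$$\Sigma=\sup\{\psi(X_s)-s: s\ge0,\ \psi(X_s)\ge T\},\qquad\Gamma(v)=\#\{m\in\{0,1,\dots\}:\psi(X_m)-m\ge v\},$$
with $\sup\emptyset=-\infty$. We claim that, for $z\in M$, $v\in\N$ and dyadic $\ell\ge\lambda$,
\begin{equation}\label{occ}
\Pp^z\big(\Gamma(v)\ge c\ell\big)\ge c\,\Pp^z(\Sigma>v+\ell).
\end{equation}
Since $\psi$ is lower semicontinuous and $X$ is right continuous, the supremum in $\Sigma$ may be taken over rational $s$. By monotone convergence we may restrict $s$ to a finite set. Let $\sigma$ be the first time in this set at which $n:=\psi(X_\sigma)$ satisfies $n\ge T$ and $n>\sigma+v+\ell$. We condition on $\F_\sigma$, on the event that $\sigma$ exists. Note that then $\ell<2T$.

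In case (a), the monotonicity of $\varphi(t)/t^a$ and \eqref{good} give
$$\varphi(n)-\varphi(n-\ell/2)\ge\frac{a\ell\,\varphi(n)}{2n}\ge\frac{a\ell R}{4T}\ge\delta\rho(\ell),\qquad\delta:=\frac a{32C_1^2}.$$
Let $b=b(\delta)$, and assume that $\lambda_0\ge2b$. By \eqref{tight}, with probability at least $3/4$ the process stays within distance $\delta\rho(\ell)$ of $X_\sigma$ during $[\sigma,\sigma+\ell/b]$. Every integer $m$ in this interval then satisfies $\psi(X_m)\ge n-\ell/2\ge m+v$. So $\Gamma(v)\ge\ell/(2b)$.

In case (b), assume that $\lambda_0\ge2s_0$. By \eqref{thick}, each integer $m\in[\sigma+\ell/2,\sigma+\ell]$ satisfies $\psi(X_m)\ge n\ge m+v$ with probability at least $c$. So with probability at least $c/2$, a fraction at least $c/2$ of these integers is counted in $\Gamma(v)$. This proves \eqref{occ}.

Multiplying \eqref{occ} by $\ell$ and summing over dyadic $\ell\ge\lambda$, we get
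\begin{equation}\label{tails}
\sum_{u\ge v}\Pp^z(\Sigma>u+\lambda)\lesssim\Ee^z\Gamma(v)=\sum_{u\ge v}\sum_{m\ge0}\Pp^z\big(\psi(X_m)=m+u\big).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
Let $f_u(z)=\Pp^z(\Sigma>u+\lambda)$. Note that $\Pp(\psi(X_n)=n)$ equals $J_n$ for $1\le n<2T$, equals $q_{k+1}$ for $n=2T$, and vanishes for $n>2T$. By \eqref{tails}, Lemma \ref{hardy} and the Markov property,
\begin{equation}\label{H}
\sum_{u\ge1}u^\kappa P_uf_u(x)\lesssim\sum_{n<2T}n^{\kappa+1}J_n+T^{\kappa+1}q_{k+1}.
\end{equation}

Let $u\in[T/4,T/2]$ be an integer. On $A_k$ there is $s\in[T,2T]$ with $\psi(X_s)\ge\lfloor s\rfloor$. Hence $\Sigma>u+\lambda$ for the path restarted at time $u+\lambda+1\le T$. By Lemma \ref{back}, provided that $\lambda_0\ge m$,
$$\Pp(A_k)\le P_{u+\lambda+1}f_u(x)\le C(m)\big(P_uf_u(x)+e^{-cmT/(8\lambda)}\big).$$
We fix $m$ so that $e^{-cm/8}\le c_{1/2}^2$, and then we fix $\lambda_0$. If $\lambda>\lambda_0$, then \eqref{chain} and $T/\lambda\to\infty$ show that $C(m)e^{-cmT/(8\lambda)}\le\Pp(A_k)/2$ for large $k$. If $\lambda=\lambda_0$, this term is $O(e^{-c'T})$. In both cases $\Pp(A_k)\lesssim P_uf_u(x)+e^{-c'T}$. Averaging over $u$ and using \eqref{H}, we arrive at
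$$\Pp(A_k)\lesssim\sum_{n<2^{k+1}}(n2^{-k})^{\kappa+1}J_n+q_{k+1}+e^{-c'2^k}.$$
The right side is summable in $k$, so $U(\varphi)=1$ by \eqref{zo}.
\end{proof}

\subsection{Explicit tests and examples}
We first remove the constants from \eqref{gap}. Let $V(r)=\mu(\overline B(x,r))$.

\begin{corollary}\label{explicit}
Suppose that $V(2r)\le LV(r)$ and $V(Lr)\ge2V(r)$ for $r\ge1$. Let $h$ be positive and nonincreasing on some interval $[r_0,\infty)$, and write
$$\bar p(t,y)=\frac1{V(d(x,y))}\,h\Big(\frac{d(x,y)}{\rho(t)}\Big)\qquad\text{for }t\ge1,\ d(x,y)\ge r_0\rho(t).$$
Let $\varphi=\rho g$, where $g(t)\nearrow\infty$.
\begin{itemize}
\item[(1)] Suppose that $p(t,x,y)\lesssim\bar p(t,y)$, that $h(\theta r)\le c_0h(r)$ for some $\theta>1>c_0$, and that {\rm(a)} or {\rm(b)} in Theorem \ref{main} holds. If $\int^\infty h(g(t))\,\dd t/t<\infty$, then $U(\varphi)=1$.
\item[(2)] Suppose that $p(t,x,y)\gtrsim\bar p(t,y)$. If $\int^\infty h(g(t))\,\dd t/t=\infty$, then $U(\varphi)=0$.
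\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $k$ be large and $2^k\le n<2^{k+1}$. If $r>\varphi(n)$ and $r>2^i\varphi(2^k)$, then $r/\rho(n)\ge g(2^k)(1\vee2^i/L)$. Splitting the complement of $\overline B(x,\varphi(2^k))$ into dyadic annuli, we get
$$\sum_{2^k\le n<2^{k+1}}J_n\lesssim\sum_{i\ge0}h\big(g(2^k)(1\vee2^i/L)\big)\lesssim h(g(2^k)).$$
So $\sum_nJ_n<\infty$, which is all that the proof of Theorem \ref{main}(2) uses.

(2) Choose an integer $\Lambda$ with $\varphi(\Lambda t)\ge L\varphi(t)$ for $t\ge1$. If $r\le\varphi(n+1)$, then $r/\rho(n+1)\le g(n+1)$. Hence, for large $k$,
$$\sum_{\Lambda^k\le n<\Lambda^{k+1}}J_n'\gtrsim h(g(\Lambda^{k+1}))\,\frac{V(\varphi(\Lambda^{k+1}))-V(\varphi(\Lambda^k))}{V(\varphi(\Lambda^{k+1}))}\ge\frac12h(g(\Lambda^{k+1})).$$
So \eqref{concl} fails, and $U(\varphi)=0$.
\end{proof}

\begin{example}
\textbf{(Local Dirichlet forms)} Suppose that Assumption \ref{A} and (G1) hold, with $\rho(t)$ a multiple of $t^{1/\beta}$ and $V(r)\asymp r^\alpha$. As in \cite[Example 3.2(2)]{SW}, suppose that $\beta>1$ and
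$$p(t,x,y)\asymp t^{-\alpha/\beta}\exp\Big(-c_0\big(d(x,y)/t^{1/\beta}\big)^{\beta/(\beta-1)}\Big),\qquad t\ge1,\ d(x,y)\ge t^{1/\beta}.$$
For $g\nearrow\infty$, Corollary \ref{explicit} shows that $t^{1/\beta}g(t)$ is an upper rate function if and only if
$$\int^\infty g(t)^\alpha\exp\big(-c_0g(t)^{\beta/(\beta-1)}\big)\frac{\dd t}t<\infty.$$
This contains \eqref{kolm}. In particular, $\eta\,t^{1/\beta}(\log\log t)^{(\beta-1)/\beta}$ is an upper rate function if and only if $\eta>\eta_0:=c_0^{-(\beta-1)/\beta}$. The range $2^{-1-2/\beta}\eta_0\le\eta\le2^{1+1/\beta}\eta_0$ was left open in \cite{SW}.
\end{example}

\begin{example}
\textbf{(Heisenberg group)} Let $M$ be the three-dimensional Heisenberg group with its Carnot--Carath\'eodory distance, and let $X$ be generated by the standard sub-Laplacian. Then $V(r)\asymp r^4$, the space is geodesic, and the parabolic Harnack inequality holds. Write $y'\in\R^2$ for the horizontal part of $y$. By \cite{Li,El},
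$$p(1,0,y)\asymp\big(1+|y'|\,d(0,y)\big)^{-1/2}e^{-d(0,y)^2/4}.$$
The function $|y'|^{-1/2}$ is integrable over the unit ball. So, by scaling and polar coordinates, the average of $p(t,0,\cdot)$ over the sphere of radius $r\ge\sqrt t$ is comparable to $r^{-4}h(r/\sqrt t)$, where $h(s)=s^3e^{-s^2/4}$. Only such averages enter the proof of Corollary \ref{explicit}. Hence, for $g\nearrow\infty$, the function $\sqrt t\,g(t)$ is an upper rate function if and only if
$$\int^\infty g(t)^3e^{-g(t)^2/4}\,\frac{\dd t}t<\infty.$$
The exponent of $g$ is the topological dimension $3$, and not the volume exponent $4$.
\end{example}

\begin{example}\label{counter}
\textbf{(A geometric condition is needed in Theorem \ref{main}(2))} Let $X$ be the Brownian motion on $\R$, and let $x=0$. Put $E=\{0\}\cup\{\pm2^j:j\ge0\}$ and
$$w(y)=2|y|^{1/2}-\dist(y,E)^{1/2},\qquad d(y,z)=|y-z|^{1/2}+|w(y)-w(z)|.$$
Then $|y-z|^{1/2}\le d(y,z)\le4|y-z|^{1/2}$, so Assumption \ref{A} holds with $\rho(t)=t^{1/4}$. Moreover $d(0,y)=3|y|^{1/2}-\dist(y,E)^{1/2}$. Take $\varphi(t)=3(2t\log\log t)^{1/4}$ for large $t$.

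Let $j$ be large, and let $2^j$ be the point of $E$ nearest to $|y|$. Put $\Delta=\big||y|-2^j\big|$ and $t=\varphi^{-1}(d(0,y))$. Then $t\asymp4^j/\log j$ and
$$\frac{y^2}{2t}\ge\Big(1+\frac43\big(\Delta/|y|\big)^{1/2}\Big)\log\log t.$$
Therefore $p(t,0,y)\lesssim2^{-j}j^{-1}(\log j)^{1/2}\exp\big(-c(2^{-j}\Delta)^{1/2}\log j\big)$. Integrating over $y$ gives
$$J(\varphi)\lesssim1+\sum_{j\ge2}j^{-1}(\log j)^{-3/2}<\infty.$$
On the other hand, define $t_j$ by $2t_j\log\log t_j=4^j$. By the reflection principle, the first visit to $2^j$ occurs at a time $s\in(t_j/2,t_j)$ with probability $\asymp j^{-1}(\log j)^{-1/2}$. At such a time $D_s=\varphi(t_j)>\varphi(s)$. So $\sum_k\Pp(A_k)=\infty$, and $U(\varphi)=0$ by \eqref{zo}.
\end{example}

\section{Lower Rate Functions}\label{s4}

Let $V(y,r)=\mu(\overline B(y,r))$. In this section we add near-diagonal estimates to Assumption \ref{A}.

\begin{assumption}\label{B}\it
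We have $V(y,2r)\lesssim V(y,r)<\infty$ for all $y\in M$ and $r>0$. The function $\rho$ extends to a positive nondecreasing function on $(0,\infty)$ with $\rho(2t)\lesssim\rho(t)$. For all $t>0$ and $y,z\in M$,
$$p(t,y,z)\lesssim\frac1{V(y,\rho(t))},\qquad\text{and}\qquad p(t,y,z)\gtrsim\frac1{V(y,\rho(t))}\ \text{ if }d(y,z)\le\rho(t).$$
\end{assumption}

Assumptions \ref{A} and \ref{B} both hold in the setting of Remark \ref{phi}, and under the two-sided stable-like estimate assumed in \cite[Section 4]{SW}. For $t,r>0$, put
$$\Theta(t,r)=\left(V(x,\rho(t)\vee r)\int_0^t\frac{\dd s}{V(x,\rho(s)\vee r)}\right)^{-1}.$$

\begin{theorem}\label{lower}
Let Assumption \ref{B} hold. Let $\varphi$ be a positive Borel function on $[1,\infty)$ such that either $\varphi(s)\lesssim\varphi(t)$ for all $t\le s\le2t$, or $\varphi(t)\lesssim\varphi(s)$ for all $t\le s\le2t$. Then
$$\Pp\big(d(X_t,x)\ge\varphi(t)\text{ for all sufficiently large }t\big)$$
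equals $1$ if $\int_1^\infty\Theta(t,\varphi(t))\,\dd t$ converges, and equals $0$ if it diverges.
\end{theorem}

The condition on $\varphi$ is met whenever $\varphi$ or $\varphi/\rho$ is monotone. The following hitting estimate comes from an occupation time argument of the kind used in \cite{Kh} and \cite[Section 4.2]{SW}.

\begin{lemma}\label{hit}
For all $t,r>0$,
$$\Pp\big(D_s\le r\text{ for some }s\in[t,2t]\big)\asymp t\,\Theta(t,r).$$
The right side changes by at most a constant factor when $t$ or $r$ is doubled.
\end{lemma}

\begin{proof}
Let $m(s)=V(x,r)/V(x,\rho(s)\vee r)$ and $G=\int_0^tm(s)\,\dd s$, so that $\Theta(t,r)=m(t)/G$. The second assertion follows from the doubling properties and the monotonicity of $m$.

For $y\in\overline B(x,r)$ we have $\overline B(y,r)\subset\overline B(x,2r)\subset\overline B(y,3r)$, and $V(y,r')\asymp V(x,r')$ for $r'\ge r$. Hence Assumption \ref{B} gives
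$$\Pp^y(D_s\le2r)\asymp\Pp(D_s\le r)\asymp m(s),\qquad y\in\overline B(x,r),\ s>0.$$
Let $q$ be the probability in the statement. We apply the strong Markov property at the first visit to $\overline B(x,r)$ after time $t$. This yields
$$t\,m(t)\asymp\int_t^{2t}\Pp(D_s\le r)\,\dd s\lesssim qG\lesssim\int_t^{3t}\Pp(D_s\le2r)\,\dd s\asymp t\,m(t).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Let $A_k=\{D_s<\varphi(s)\text{ for some }s\in[2^k,2^{k+1}]\}$, and let $\theta_k=\int_{2^k}^{2^{k+1}}\Theta(t,\varphi(t))\,\dd t$. Each $\theta_k$ is finite, because $\Theta(t,r)\le1/t$.

Under the first condition on $\varphi$, every $s\in[2^k,2^{k+1}]$ satisfies
$$\varphi(t')\lesssim\varphi(s)\lesssim\varphi(t)\qquad\text{for }t\in[2^{k-1},2^k],\ t'\in[2^{k+1},2^{k+2}].$$
By Lemma \ref{hit}, $t'\Theta(t',\varphi(t'))\lesssim\Pp(A_k)\lesssim t\,\Theta(t,\varphi(t))$. Averaging over $t$ and $t'$ gives $\theta_{k+1}\lesssim\Pp(A_k)\lesssim\theta_{k-1}$ for $k\ge1$. Under the second condition, the same argument gives $\theta_{k-1}\lesssim\Pp(A_k)\lesssim\theta_{k+1}$. In both cases Corollary \ref{BC} completes the proof.
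\end{proof}

\begin{example}
(1) Suppose that $V(x,r)\asymp V(r)$ and $\rho=\Phi^{-1}$, and let $r\le\rho(t)$. In the subcritical case of \cite{SW}, the integral in the definition of $\Theta$ is comparable to $\Phi(r)/V(r)$. In their critical case it is comparable to $1+\log(t/\Phi(r))$. So Theorem \ref{lower} contains both tests of \cite[Section 4]{SW}.

(2) Let $X$ be the Brownian motion on $\R^2\times\mathbb S^1$. This space is subcritical at small scales and critical at large scales. For $r\le1$ and $t\ge2$ we have $\Theta(t,r)\asymp1/\big(t(r^{-1}+\log t)\big)$. Hence $(\log t)^{-1}(\log\log t)^{-1-\varepsilon}$ is a lower rate function if and only if $\varepsilon>0$.
\end{example}

\end{document}
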